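\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}

\title{Multipolar $L^p$-Hardy inequalities:\\
a short proof of the criticality classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Shen and Tang determined, for $1<p<n$, when the Hardy weight generated by $\phi=\prod_\alpha|x-a_\alpha|^{-s\mu_\alpha}$ is critical and when its inequality has extremizers. We give a short proof of their whole theorem from one integration by parts. In the critical range, the powers $\phi^t$ yield a null sequence. Outside it, damping $\nabla\log\phi$ near one pole produces an explicit remainder. The proof needs no quantitative convexity estimates, logarithmic cut-offs, compactness, or capacity. The underlying divergence formula also shortens the proof of their attainment criterion for the truncated weight, which we extend from $2\le p<n$ to $1<p<n$.
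\end{abstract}

\section{Introduction and main results}

A Hardy inequality with a sharp coefficient may still admit a remainder, and one that admits no remainder may still lack extremizers. For the multipolar weights considered here, both questions are decided by the powers of a single explicit function.

The one-pole model is the inequality
\begin{equation}\label{hardy}
\int_{\R^n}|\nabla u|^p\,dx\ge h^p\int_{\R^n}\frac{|u|^p}{|x|^p}\,dx,
\qquad h:=\frac{n-p}{p},
\end{equation}
whose coefficient is optimal. For $p=2$, weights generated by products of powers of the distances to several poles appear in \cite{BDE,CZ,JTYS}, and criticality is studied in \cite{DFP}. Cazacu and Rugin\u{a} \cite{CR} treated two poles of equal weight for $1<p<n$ and proved sharpness for $p\ge2$; see \cite{CiR} for more poles and for manifolds. Jin, Shen and Tang \cite[Theorem~1.1]{JST} then classified the entire family, with arbitrary weights.

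Their proof rests on two-sided estimates for a convexity remainder, which take different forms for $p<2$ and $p\ge2$. Criticality comes from logarithmic cut-offs. For general $p$, subcriticality is proved by contradiction, through localized null sequences, a rigidity lemma, spherical averaging, and a condenser estimate. We replace these arguments by two direct computations, each valid for all $p$.

\subsection{Criticality and attainment for the full potential}

Let $n\ge3$ and let $a_1,\ldots,a_m\in\R^n$ be distinct. The parameters are called \emph{admissible} if
\[
1<p<n,\qquad h\le s\le\frac{n-p}{p-1},\qquad
\mu_\alpha\ge0,\quad\sum_\alpha\mu_\alpha=1,\quad q:=\max_\alpha\mu_\alpha<1.
\]
A pole of weight zero contributes to none of the formulas below. We discard such poles and write $\Omega=\R^n\setminus\{a_1,\ldots,a_m\}$. Define
\[
\phi=\prod_\alpha|x-a_\alpha|^{-s\mu_\alpha},\qquad
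z_\alpha=\frac{x-a_\alpha}{|x-a_\alpha|^2},\qquad
v=\sum_\alpha\mu_\alpha z_\alpha,
\]
\[
S=\sum_\alpha\mu_\alpha|z_\alpha|^2,\qquad
N=\sum_\alpha\mu_\alpha\frac{(v\cdot z_\alpha)^2}{|v|^2}.
\]
The field $v$ is real analytic and nontrivial on the connected set $\Omega$, so $v\ne0$ a.e. The truncated and full potentials of \cite{JST} are
\begin{equation}\label{potentials}
\begin{aligned}
W&=s^{p-1}|v|^{p-2}\bigl((n-p)S-(p-1)s|v|^2\bigr),\\
V&=W+2(p-2)s^{p-1}|v|^{p-2}(S-N).
\end{aligned}
\end{equation}

We write $D^{1,p}$ for the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla u\|_p$. It consists of the functions in $L^{p^*}(\R^n)$, $p^*=n/h$, with weak gradient in $L^p$. Integrals without a domain are over $\R^n$. Put
\[
\begin{gathered}
\Q[u]=\int|\nabla u|^p-\int V|u|^p,\\
C_p(\xi,\eta)=|\xi|^p-|\xi-\eta|^p-p|\xi-\eta|^{p-2}(\xi-\eta)\cdot\eta.
\end{gathered}
\]
By strict convexity, $C_p(\xi,\eta)\ge0$, with equality only for $\eta=0$.

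A nonnegative form $\Q$, or its operator, is \emph{subcritical} if $\Q[u]\ge\int Q|u|^p$ on $C_c^\infty(\R^n)$ for some continuous $Q\ge0$, $Q\not\equiv0$. It is \emph{critical} if no such $Q$ exists. Following \cite{PT}, up to normalization, we call $\phi$ a \emph{ground state} if there are $0\le u_k\in C_c^\infty(\R^n)$ with $\Q[u_k]\to0$ and $u_k\to\phi$ in $L^p_{\rm loc}(\R^n)$.

\begin{theorem}[The classification of Jin, Shen and Tang]\label{main}
Let the parameters be admissible.
\begin{enumerate}[(i)]
\item We have $0\le V\in L^1_{\rm loc}(\R^n)$ and $-\Delta_p\phi=V\phi^{p-1}$ in $\mathcal D'(\R^n)$. Every $u\in D^{1,p}$ satisfies
\begin{equation}\label{gsr}
\Q[u]=\int C_p\bigl(\nabla u,\phi\nabla(u/\phi)\bigr),
\end{equation}
and hence
\begin{equation}\label{multi}
\int|\nabla u|^p\ge\int V|u|^p.
\end{equation}
\item The form $\Q$ is critical if $sq\le h$ and subcritical if $sq>h$. In the first case, $\phi$ is a ground state and the coefficient $1$ in \eqref{multi} is optimal.
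\item We have $\phi\in D^{1,p}$ if and only if $sq<h<s$. In that case the functions giving equality in \eqref{multi} are the multiples of $\phi$. In every other case only $u=0$ gives equality.
\end{enumerate}
\end{theorem}

Both halves of (ii) are governed by the function
\[
\kappa(t)=t^p-pt+p-1\qquad(t>0),
\]
which has a double zero at $t=1$ and is positive elsewhere. The power $\phi^t$ has finite energy exactly when $t$ lies in
\[
I=\Bigl(\frac hs,\frac h{sq}\Bigr),
\]
and then $\Q[\phi^t]=\kappa(t)\int|sv|^p\phi^{pt}$. The integral grows at most like $1/\operatorname{dist}(t,\partial I)$. Thus $1\in I$ gives attainment, and $1\in\overline I$ gives criticality. If $1\notin\overline I$, we prove
\[
\Q[u]\ge\int\kappa(\theta)|sv|^p|u|^p
\]
for a function $\theta$ that drops below $1$ near one pole.

The general devices are known. The integration by parts is the vector-field form of Picone's identity \cite{AH}, as used in \cite[Section~4]{BFT} and \cite{DA}. In \cite{BFT} the field is also multiplied by a scalar factor to gain a remainder. Perturbing the exponent of a formal extremizer is the classical test for sharpness in \eqref{hardy}, and it is used for several poles in \cite{JTYS}. The pointwise computation, regularization, and removal of poles in Lemma~\ref{div} follow \cite[Section~2]{JST}. Here, however, the sign of the divergence gives integrability near the zeros of $v$, so no local charts are needed.

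\subsection{The attainment threshold for the truncated potential}

The \emph{ends} of $\Omega$ are the poles and infinity, indexed by $j\in\{1,\ldots,m,\infty\}$. With $\mu_\infty=1$, set
\begin{equation}\label{g}
\beta_j=s\mu_j,\qquad
g(t)=t^{p-1}\bigl(n-p-(p-1)t\bigr)=h^p-t^p\kappa(h/t).
\end{equation}
Let $\Lambda_j=h^p/g(\beta_j)$ and $\Lambda=\min_j\Lambda_j$. At a pole we have $0<\beta_j<s$, so $g(\beta_j)>0$; only $\Lambda_\infty$ can be infinite. Finally, put
\[
C_*=\inf\Bigl\{\int|\nabla u|^p:\ u\in D^{1,p},\ \int W|u|^p=1\Bigr\}.
\]

\begin{theorem}[Attainment and the concentration gap]\label{trunc}
For admissible parameters, $0<C_*\le\Lambda$, and $C_*$ is attained if and only if $C_*<\Lambda$. Moreover:
\begin{enumerate}[(i)]
\item If $C_*<\Lambda$, each minimizing sequence has a subsequence that converges in $D^{1,p}$ to a minimizer.
\item A nonnegative minimizer is positive a.e. and solves $-\Delta_pu=C_*Wu^{p-1}$ in $\mathcal D'(\R^n)$. If a minimizer exists, the form $\Q_*[u]=\int|\nabla u|^p-C_*\int W|u|^p$ is critical.
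\item If $C_*=\Lambda$, each minimizing sequence $(u_k)$ tends weakly to zero. The mass of $W|u_k|^p$ outside any neighborhood of the ends with $\Lambda_j=\Lambda$ tends to zero.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{JST}, except that the necessity of the gap and part (iii) are proved there only for $p\ge2$.

\paragraph{Scope and organization}
Sections~\ref{s2} and~\ref{s3} contain the complete proof of Theorem~\ref{main}. Beyond calculus, they use only \eqref{hardy} and basic properties of $D^{1,p}$. Section~\ref{s4} is a supplement and proves Theorem~\ref{trunc}. No result of \cite{JST} is assumed. We do not treat the parameter transitions in Theorems~1.3--1.5 of that paper.

\section{The basic identity, criticality, and attainment}\label{s2}

\subsection{The divergence formula}

Put
\[
X=sv=-\frac{\nabla\phi}{\phi},\qquad A=|X|^{p-2}X.
\]
Near a pole $a_j$ write $x=a_j+r\omega$, $|\omega|=1$, and $\rho=r$. Near infinity write $x=r\omega$ and $\rho=1/r$. As $\rho\to0$, the definitions give $rv=\mu_j\omega+O(\rho)$, while $r^2S$ and $r^2N$ both equal $\mu_j+O(\rho)$. Therefore
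\begin{equation}\label{asym}
\begin{gathered}
\phi\asymp r^{-\beta_j},\qquad rX=\beta_j\omega+O(\rho),\\
r^pV=g(\beta_j)+O(\rho),\qquad r^pW=g(\beta_j)+O(\rho).
\end{gathered}
\end{equation}
The Jensen and Cauchy--Schwarz inequalities give $|v|^2\le N\le S$.

\begin{lemma}[Divergence across the singular sets]\label{div}
We have $0\le V\in L^1_{\rm loc}(\R^n)$ and, in $\mathcal D'(\R^n)$,
\begin{equation}\label{riccati}
\dv A=V+(p-1)|X|^p,\qquad -\Delta_p\phi=V\phi^{p-1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $Dz_\alpha=|z_\alpha|^2\,\mathrm{Id}-2z_\alpha\otimes z_\alpha$, we have $\dv v=(n-2)S$ and $v\cdot(Dv)v=|v|^2(S-2N)$. For $0<\varepsilon<1$ let $\sigma_\varepsilon=(|v|^2+\varepsilon)^{(p-2)/2}$. Then, on $\Omega$,
\[
\dv(\sigma_\varepsilon v)
=\sigma_\varepsilon\Bigl[(n-2)S+(p-2)\frac{|v|^2}{|v|^2+\varepsilon}(S-2N)\Bigr].
\]
As $|S-2N|\le S$, the bracket lies between $c_0S$ and $2nS$, where $c_0=n-2-|p-2|>0$. Testing with $0\le\chi\in C_c^\infty(\Omega)$ gives
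\[
c_0\int\chi\sigma_\varepsilon S\le-\int\sigma_\varepsilon v\cdot\nabla\chi
\le\int(|v|^2+1)^{(p-1)/2}|\nabla\chi|.
\]
By Fatou's lemma, $|v|^{p-2}S\in L^1_{\rm loc}(\Omega)$. Since $\sigma_\varepsilon\le|v|^{p-2}+\sigma_1$, dominated convergence yields, in $\mathcal D'(\Omega)$,
\begin{equation}\label{divA}
\dv A=s^{p-1}|v|^{p-2}\bigl[(n-p)N+(n+p-4)(S-N)\bigr].
\end{equation}
By \eqref{potentials}, the right side equals $V+(p-1)|X|^p$. It is at least $(n-p)s^{p-1}|v|^p\ge(p-1)|X|^p$, so $V\ge0$. The product rule now gives
\[
-\Delta_p\phi=\dv(\phi^{p-1}A)=V\phi^{p-1}\quad\text{in }\mathcal D'(\Omega).
\]

It remains to cross the poles. Suppose that $\dv F=f$ in $\mathcal D'(\Omega)$ and that $|F|+r|f|=O(r^{-\gamma})$ at each pole, for some $\gamma<n-1$. Then $F$ and $f$ are integrable near the poles, and cutting off a test function at distance $\varepsilon$ from them causes an error $O(\varepsilon^{n-1-\gamma})$. Hence $\dv F=f$ in $\mathcal D'(\R^n)$. By \eqref{asym}, this applies to $F=A$ with $\gamma=p-1$, and to $F=\phi^{p-1}A$ with $\gamma=(p-1)(1+sq)<n-1$.
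\end{proof}

\subsection{The representation}

\begin{lemma}[Identity for a rescaled field]\label{identity}
For a positive function $\theta\in C^\infty(\R^n)$, let
\[
V_\theta=\dv(\theta^{p-1}A)-(p-1)\theta^p|X|^p.
\]
Then every $u\in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{id}
\int|\nabla u|^p-\int V_\theta|u|^p=\int C_p(\nabla u,\nabla u+\theta uX)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The definition of $C_p$ gives
\[
C_p(\nabla u,\nabla u+\theta uX)
=|\nabla u|^p+\theta^{p-1}A\cdot\nabla|u|^p+(p-1)\theta^p|X|^p|u|^p.
\]
Integrate the middle term by parts. This is allowed because $|u|^p\in C^1_c(\R^n)$ and both $A$ and $\dv A$ are locally integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Take $\theta=1$. Then $V_\theta=V$ and $\nabla u+uX=\phi\nabla(u/\phi)$, so \eqref{gsr} and \eqref{multi} hold on $C_c^\infty(\R^n)$. Consequently $u\mapsto V^{1/p}u$ is bounded from $D^{1,p}$ to $L^p$. So is $u\mapsto uX$, by \eqref{hardy} and $|X|\le s\sum_\alpha\mu_\alpha|x-a_\alpha|^{-1}$. Both sides of \eqref{gsr} are therefore continuous on $D^{1,p}$, and the identity extends by density. The other assertions are Lemma~\ref{div}.
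\end{proof}

\subsection{Powers of the ground state}

The interval $I$ is nonempty because $q<1$.

\begin{lemma}[Energy of the powers]\label{powers}
For $t>0$, we have $\phi^t\in D^{1,p}$ if and only if $t\in I$. There is a constant $C$, independent of $t$, such that
\begin{equation}\label{powerbound}
\Q[\phi^t]=\kappa(t)\int|X|^p\phi^{pt}
\le\frac{C(t-1)^2}{\operatorname{dist}(t,\partial I)}\qquad(t\in I).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{asym}, $\phi^t\in L^{n/h}$ exactly when $tsq<h<ts$, that is, when $t\in I$. For such $t$, polar coordinates at the ends give
\[
\int|X|^p\phi^{pt}
\le C\Bigl(1+\int_0^1r^{p(h-tsq)}\frac{dr}r+\int_1^\infty r^{p(h-ts)}\frac{dr}r\Bigr)
\le\frac{C}{\operatorname{dist}(t,\partial I)}.
\]
The constants are uniform because $I$ is bounded. The formula $\nabla\phi^t=-t\phi^tX$ holds weakly across the poles, by the last paragraph of the proof of Lemma~\ref{div} with $\gamma=h$. Thus $\phi^t\in D^{1,p}$.

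For $u=\phi^t$, the integrand in \eqref{gsr} is
\[
C_p\bigl(-tuX,(1-t)uX\bigr)=\kappa(t)|X|^pu^p.
\]
Finally, $\kappa(1)=\kappa'(1)=0$ gives $\kappa(t)\le C(t-1)^2$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) when $sq\le h$]
Here $1\in\overline I$. Choose $t_k\in I$ with $t_k\to1$. For large $k$ we have $\operatorname{dist}(t_k,\partial I)\ge|t_k-1|$, so \eqref{powerbound} gives
\[
\Q[\phi^{t_k}]\le C|t_k-1|\longrightarrow0.
\]
Also $\phi^{t_k}\to\phi$ in $L^p_{\rm loc}(\R^n)$, with the majorant $1+\phi^{h/(sq)}$, which is $O(r^{-h})$ at the poles. By cutting off and mollifying, choose $0\le u_k\in C_c^\infty(\R^n)$ with
\[
\|\nabla(u_k-\phi^{t_k})\|_p<1/k,\qquad \Q[u_k]<\Q[\phi^{t_k}]+1/k.
\]
This sequence shows that $\phi$ is a ground state.

Suppose that $Q\ge0$ is measurable and $\Q[u]\ge\int Q|u|^p$ on $C_c^\infty(\R^n)$. Fatou's lemma along a subsequence of $(u_k)$ gives $\int Q\phi^p=0$, so $Q=0$ a.e. Hence $\Q$ is critical. Since $V>0$ near the poles, we cannot take $Q=(\lambda-1)V$ with $\lambda>1$. Thus the coefficient $1$ is optimal.
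\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By Lemma~\ref{powers}, $\phi\in D^{1,p}$ if and only if $1\in I$, that is, $sq<h<s$. By \eqref{gsr}, a function $u\in D^{1,p}$ gives equality in \eqref{multi} if and only if $\nabla(u/\phi)=0$ a.e. As $\Omega$ is connected, this means that $u$ is a multiple of $\phi$.
\end{proof}

\section{An explicit remainder outside the critical region}\label{s3}

If $sq>h$, some pole has $\beta_\alpha>h$. Shortening $X$ near that pole increases the potential.

\begin{proposition}[Damping at one pole]\label{damping}
Suppose that $\beta_\alpha>h$, and fix $\tau\in(h/\beta_\alpha,1)$. Let $B$ be a sufficiently small ball centered at $a_\alpha$. Let $\theta$ be a smooth nondecreasing function of $|x-a_\alpha|$, equal to $\tau$ near $a_\alpha$ and to $1$ outside $B$. Then
\begin{equation}\label{remainder}
\Q[u]\ge\int_B\kappa(\theta)|X|^p|u|^p\qquad\bigl(u\in C_c^\infty(\R^n)\bigr).
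\end{equation}
\end{proposition}

\begin{proof}
By \eqref{asym} and \eqref{riccati}, as $x\to a_\alpha$,
\[
X\cdot(x-a_\alpha)\to\beta_\alpha>0,\qquad
\frac{\dv A}{|X|^p}\to\frac{ph}{\beta_\alpha}<p\tau.
\]
Hence, if $B$ is small, it contains no other pole, and on $B\setminus\{a_\alpha\}$ we have $A\cdot\nabla\theta\ge0$ and $\dv A\le p\tau|X|^p\le p\theta|X|^p$. Since $\theta\le1$, it follows that
\begin{align*}
V_\theta-V
&=A\cdot\nabla\theta^{p-1}-(1-\theta^{p-1})\dv A+(p-1)(1-\theta^p)|X|^p\\
&\ge\bigl[-p\theta(1-\theta^{p-1})+(p-1)(1-\theta^p)\bigr]|X|^p\\
&=\kappa(\theta)|X|^p.
\end{align*}
Outside $B$ we have $V_\theta=V$. Now apply \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) when $sq>h$]
Let $Q=\min\{1,\kappa(\theta)|X|^p\}$ in $B$ and $Q=0$ elsewhere. This function is continuous, nonnegative, and equal to $1$ near $a_\alpha$. By \eqref{remainder}, $\Q$ is subcritical. This completes the proof of Theorem~\ref{main}.
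\end{proof}

\section{Compactness and non-attainment for the truncated potential}\label{s4}

In this section we use Rellich's theorem and two further standard results.
\begin{itemize}
\item The Brezis--Lieb lemma \cite{BL}: if $(u_k)$ is bounded in $L^p(W\,dx)$ and $u_k\to u$ a.e., then $\int W|u_k|^p-\int W|u_k-u|^p\to\int W|u|^p$.
\item A consequence of the weak Harnack inequality \cite[Chapter~3]{HKM}: if $0\le u\in W^{1,p}_{\rm loc}(\R^n)$ is nonzero and $-\Delta_pu\ge0$ weakly, then $u$ has positive essential infimum on every ball.
\end{itemize}
For small $\delta>0$, let $E_j=\{\rho<\delta\}$ be the corresponding neighborhood of the end $j$. These sets are disjoint.

\subsection{Embedding and local compactness}

\begin{lemma}[Domination by the divergence]\label{compact}
We have $0<C_*\le\Lambda$. If $y_k\rightharpoonup0$ in $D^{1,p}$, then $\int_KW|y_k|^p\to0$ for every compact $K\subset\Omega$.
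\end{lemma}

\begin{proof}
The bracket in \eqref{divA} is at least $c_0S$, so $0\le W\le C\dv A$. By \eqref{riccati}, \eqref{multi} and \eqref{hardy}, this gives $C_*>0$. If $0\le\chi\in C_c^\infty(\Omega)$, then $A$ is bounded on $\operatorname{supp}\chi$, and Rellich's theorem gives
\begin{align*}
\int\chi W|y_k|^p&\le-C\int A\cdot\nabla(\chi|y_k|^p)\\
&\le C_\chi\int_{\operatorname{supp}\chi}\bigl(|y_k|^p+|y_k|^{p-1}|\nabla y_k|\bigr)\longrightarrow0.
\end{align*}

Next, dilate a nonzero $f\in C_c^\infty(\R^n\setminus\{0\})$ into an end with $\Lambda_j<\infty$. By \eqref{asym}, $C_*g(\beta_j)\int|x|^{-p}|f|^p\le\int|\nabla f|^p$. Such functions are dense in $D^{1,p}$, so the optimality of \eqref{hardy} gives $C_*\le\Lambda_j$.
\end{proof}

\subsection{A barrier at either kind of end}

The next argument follows the subsolution method of \cite{MS,LP}, with a Kato-type truncation in the comparison step. One barrier covers the poles and infinity, for every $p$.

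\begin{lemma}[Minimizers force a gap]\label{gap}
Let $u\ge0$ be a minimizer. Then the conclusions of Theorem~\ref{trunc}(ii) hold, and $C_*<\Lambda$.
\end{lemma}

\begin{proof}
Put $Z=C_*W$ and $J(\xi)=|\xi|^{p-2}\xi$. Since $\Q_*\ge0=\Q_*[u]$,
\begin{equation}\label{EL}
\int J(\nabla u)\cdot\nabla\zeta=\int Zu^{p-1}\zeta\qquad(\zeta\in D^{1,p}).
\end{equation}
By the weak Harnack inequality, $u$ is bounded below by a positive constant on every ball. Any remainder $\Q_*\ge\int Q|\cdot|^p$ extends to $D^{1,p}$ by Fatou's lemma, and testing it on $u$ gives $Q=0$. Thus $\Q_*$ is critical.

Suppose now that $C_*=\Lambda_j$, so that $r^pZ=h^p+O(\rho)$ at the end $j$. For $0<\varepsilon<h/4$ and $c>0$, set
\[
\psi=c\,r^{-h}\rho^\varepsilon e^{\sqrt\rho},\qquad
b=-\frac{r\psi'}{\psi}=h\mp\Bigl(\varepsilon+\frac{\sqrt\rho}2\Bigr),
\]
where primes denote derivatives in $r$, and the upper sign refers to a pole. At either kind of end, $rb'=-\sqrt\rho/4$. For small $\delta$ we have $h/2\le b\le3h/2$ on $E_j$, and there $-\Delta_p\psi=Z_\varepsilon\psi^{p-1}$ with
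\[
r^pZ_\varepsilon=g(b)-\frac{p-1}4b^{p-2}\sqrt\rho.
\]
By \eqref{g}, $g\le h^p$. We can therefore fix $\delta<1$, independently of $\varepsilon$, so that $Z_\varepsilon<Z$ on $E_j$. Then fix $c$, also independently of $\varepsilon$, so that $\psi<u$ a.e. on $\{\delta/2\le\rho<\delta\}$.

Since $\varepsilon>0$, both $\nabla\psi$ and $\psi/r$ belong to $L^p(E_j)$, and $\psi\in L^{p^*}(E_j)$. Hence the functions
\[
f=(\psi-u)_+,\qquad\zeta_k=\min\{kf,\psi\},
\]
extended by zero outside $E_j$, belong to $D^{1,p}$. As $|Z_\varepsilon|\le Cr^{-p}$, a cut-off near the end shows that $\zeta_k$ may be used in the equation for $\psi$. Subtracting \eqref{EL} gives
\[
\int\bigl(J(\nabla\psi)-J(\nabla u)\bigr)\cdot\nabla\zeta_k
=\int\bigl(Z_\varepsilon\psi^{p-1}-Zu^{p-1}\bigr)\zeta_k.
\]
Where $\zeta_k=kf$, the left integrand is nonnegative, by monotonicity of $J$. The remaining sets $\{kf>\psi\}$ increase to $G=\{f>0\}$, and $\zeta_k=\psi$ on them. Dominated convergence yields
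\[
\int_G\bigl(J(\nabla\psi)-J(\nabla u)\bigr)\cdot\nabla\psi
\le\int_G\bigl(Z_\varepsilon\psi^{p-1}-Zu^{p-1}\bigr)\psi.
\]
Adding \eqref{EL} with $\zeta=f$, we obtain
\[
\int_G\bigl(|\nabla\psi|^p-|\nabla u|^p\bigr)\le\int_G\bigl(Z_\varepsilon\psi^p-Zu^p\bigr).
\]
Consequently
\[
0\le\Q_*[u+f]-\Q_*[u]\le\int_G(Z_\varepsilon-Z)\psi^p,
\]
so $G$ has measure zero. Letting $\varepsilon\to0$ gives $u\ge cr^{-h}$ a.e. on $E_j$. This contradicts $u\in L^{n/h}$.
\end{proof}

\subsection{Minimizing sequences}

We finish with the concentration-compactness argument of \cite{Lions}, which is also used in \cite{JST}.

\begin{proof}[Proof of Theorem~\ref{trunc}]
The absolute value of a minimizer is a minimizer. Lemma~\ref{gap} therefore proves (ii) and the necessity of the gap.

Let $(u_k)$ be a minimizing sequence. After extraction, $u_k\to u$ weakly in $D^{1,p}$ and a.e. With $y_k=u_k-u$, we may also assume that the limits $\nu_j=\lim_k\int_{E_j}W|y_k|^p$ exist. By Lemma~\ref{compact} they do not depend on $\delta$, and the Brezis--Lieb lemma gives
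\begin{equation}\label{mass}
\int W|u|^p+\sum_j\nu_j=1.
\end{equation}

Fix $0<\lambda_j<\Lambda_j$, and take $\delta$ so small that $\lambda_jW\le h^pr^{-p}$ on $E_j$. Let $0\le\chi\le1$ be smooth, supported in $E_j$, and equal to $1$ near the end. Apply \eqref{hardy}, centered as $r$ is, to $\chi y_k$. Since $y_k\nabla\chi\to0$ in $L^p$, we get $\liminf_k\int_{E_j}|\nabla y_k|^p\ge\lambda_j\nu_j$. Hence
\[
\liminf_k\|\nabla u_k\|_{L^p(E_j)}\ge(\lambda_j\nu_j)^{1/p}-\|\nabla u\|_{L^p(E_j)}.
\]
Outside $\bigcup_jE_j$, use weak lower semicontinuity. Letting $\delta\to0$ and then $\lambda_j\uparrow\Lambda_j$, we find
\[
C_*\ge\int|\nabla u|^p+\sum_j\Lambda_j\nu_j
\ge C_*\Bigl(\int W|u|^p+\sum_j\nu_j\Bigr)=C_*,
\]
with the convention $\infty\cdot0=0$. Thus $\Q_*[u]=0$, and $\nu_j=0$ whenever $\Lambda_j>C_*$.

If $C_*<\Lambda$, all $\nu_j$ vanish, so $u$ is a minimizer by \eqref{mass}. The norms $\|\nabla u_k\|_p$ then converge to $\|\nabla u\|_p$, and the convergence is strong by uniform convexity. This proves (i).

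If $C_*=\Lambda$, there is no minimizer, so $\Q_*[u]=0$ forces $u=0$. Then $y_k=u_k$, and the statement about the mass follows from Lemma~\ref{compact} and the vanishing of $\nu_j$ for $\Lambda_j>\Lambda$. The argument applies to every subsequence, which proves (iii).
\end{proof}

\end{document}
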